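\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\ooo}{\mathcal O}
\newcommand{\www}{\mathcal W}
\newcommand{\vvv}{\mathcal V}
\newcommand{\hhh}{\mathcal H}
\newcommand{\eee}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}
\title[Small eigenvalues of the Witten Laplacian]
{Small eigenvalues of the Witten Laplacian:\\
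a short proof for general Morse functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Michel's theorem on the exponentially small
eigenvalues of the Witten Laplacian of an arbitrary Morse function. It yields
the complete expansion of the prefactors and the exponentially small relative
error, and it uses neither differential forms nor WKB constructions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
At low temperature $h$, the diffusion
$dX_t=-2\nabla\phi(X_t)\,dt+\sqrt{2h}\,dB_t$ stays trapped for very long times
in the wells of the potential $\phi$. Its generator is conjugate to
$-h^{-1}\Delta_\phi$, where
\[
\Delta_\phi=-h^2\Delta+|\nabla\phi|^2-h\Delta\phi
\]
is the operator introduced by Witten \cite{Wi}. The trapping times are therefore
encoded in the exponentially small eigenvalues of $\Delta_\phi$. Their
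asymptotics, predicted by the Eyring--Kramers law \cite{Kr}, were established by
Bovier, Gayrard and Klein \cite{BGK} and, to all orders, by Helffer, Klein and
Nier \cite{HKN}; see also \cite{HHS}. These works exclude certain coincidences
between critical values, which are common when $\phi$ has symmetries.

Michel \cite{Mi} removed this restriction. He showed that for every Morse
function the prefactors are eigenvalues of explicit Schur complements. His proof
computes the singular values of the Witten differential, and relies on the WKB
description of the eigenforms of degree one due to Helffer and Sj\"ostrand
\cite{HS}. It also requires two kinds of quasimodes on functions, a case by case
proof of their approximate orthogonality, and an inductive study of the
resolvent of graded matrices.

A second approach is due to Bony, Le Peutrec and Michel \cite{BLM}, following
\cite{LM}. It works with functions only and covers many non-selfadjoint
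operators. The eigenforms are replaced by Gaussian cut-offs whose phases solve
eikonal and transport equations. Degenerate configurations are then handled
along the lines of \cite{Mi}, in \cite[Section 6]{BLM} and in \cite{No}.

The purpose of this paper is to prove the theorem of \cite{Mi} in full, by a
direct variational argument.

\subsection{Heuristics on a simple example}
The following is a special case of an example in \cite[Section 7.3]{Mi}. Take
$d=1$ and four consecutive wells $E_1,\dots,E_4$, separated by three maxima of
equal height, with $|\phi''|=1$ at all critical points. Suppose that $E_3$ has
depth $S_1$, that $E_1$ and $E_2$ have depth $S_2>S_1$, and that $E_4$ is deeper
still. Think of the wells as capacitors and of the maxima as identical
resistors.

On the time scale $e^{2S_1/h}$ only $E_3$ discharges, through two resistors.
This gives an eigenvalue close to $\frac2\pi he^{-2S_1/h}$. On the scale
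$e^{2S_2/h}$, the well $E_4$ acts as the ground and $E_3$ stores no charge, so
$E_2$ is grounded through two resistors in series. The prefactors of
$he^{-2S_2/h}$ are then the eigenvalues of
\[
\frac1\pi\begin{pmatrix}1&-1\\-1&3/2\end{pmatrix}.
\]
We shall justify this picture in general. There is one such circuit for each
place where wells merge, and different circuits do not interact.

\section{Framework and results}

We work on $X=\R^d$ or on a compact connected Riemannian manifold $X$ of
dimension $d$ without boundary. The potential $\phi$ is a smooth Morse function.
When $X=\R^d$ we require, outside a compact set,
\[
|\nabla\phi|\ge 1/C,\qquad |\Hess\phi|\le C|\nabla\phi|^2,\qquad
\phi(x)\ge |x|/C .
\]
Thus $\phi$ has compact sublevel sets and finitely many critical points. Let
$n_0$ be the number of its local minima.

The operator $\Delta_\phi$ is essentially selfadjoint on $C_c^\infty(X)$, it is
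non-negative, and $e^{-\phi/h}$ lies in its kernel. As in all the spectral works
quoted above, we start from the following consequence of the harmonic
approximation (\cite[Proposition 1.7]{HS}, \cite[Proposition 1]{MZ}). There is
$\epsilon_0>0$ such that, for small $h$,
\begin{equation}\label{gap}
\Sp(\Delta_\phi)\cap[0,\epsilon_0h]\ \text{ consists of $n_0$ eigenvalues }\
0=\lambda_1\le\dots\le\lambda_{n_0},
\end{equation}
counted with multiplicity. The cruder version with $h^{3/2}$ in place of
$\epsilon_0h$, proved in \cite{CFKS}, would do as well. We use no other result
on $\Delta_\phi$.

Throughout, $h$ is small, and $c,C$ are positive constants that are independent
of $h$ and may change from line to line. We write $a\approx b$ for
$a=(1+\ooo(e^{-c/h}))b$. Spectra and their unions are counted with multiplicity,
and $\approx$ between two finite lists is understood term by term after
ordering. A scalar or matrix $f(h)$ is \emph{classical} if it has an asymptotic
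expansion $\sum_{n\ge0}h^nf_n$. We then write $f(0)=f_0$.

\subsection{Wells and clusters}\label{sec:wells}
Let $\phi(x)=\sigma$. By the Morse lemma or the implicit function theorem, the
intersection of $\{\phi<\sigma\}$ with a suitable small coordinate ball around
$x$ is empty if $x$ is a local minimum, has two components if $x$ is a saddle
point (a critical point of index one), and is non-empty and connected otherwise.
As in \cite{HHS}, a saddle point is called \emph{separating} if its two local
components lie in different components of $\{\phi<\sigma\}$.

Each component of $\{\phi<\sigma\}$ contains a local minimum, so there are
finitely many of them. By the local description, their closures meet exactly at
the separating saddle points of value $\sigma$. The set $\{\phi\le\sigma\}$ is
the union of these closures and of the local minima of value $\sigma$, which are
isolated in it.

\begin{defin}
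A \emph{cluster} of level $\sigma$ is a component $F$ of $\{\phi\le\sigma\}$
which contains a separating saddle point of value $\sigma$. We denote by
$\vvv_F$ the set of these saddle points. The components $E$ of
$\{\phi<\sigma\}$ contained in $F$ are the \emph{wells} of $F$, and form a set
$\www_F$. The \emph{depth} of a well is $S(E)=\sigma-\min_E\phi$.
\end{defin}

Each $\s\in\vvv_F$ joins two distinct wells $E_-(\s)$ and $E_+(\s)$. This
defines a connected graph with vertex set $\www_F$ and edge set $\vvv_F$,
possibly with multiple edges.

\begin{lemma}\label{lem:count}
One has $\sum_F(\sharp\www_F-1)=n_0-1$, the sum being over all clusters.
\end{lemma}

\begin{proof}
For $t\in\R$, partition the local minima by grouping those that lie in the same
component of $\{\phi<t\}$, the others being singletons. As $t$ increases the
partition gets coarser, and its number of parts $n(t)$ goes from $n_0$ to $1$.
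The partition is left continuous, because paths are compact. Its right limit at
$t$ is the partition defined in the same way by $\{\phi\le t\}$, because a
decreasing intersection of compact connected sets is connected. Hence
$n(t)-n(t+0)$ is the sum of $\sharp\www_F-1$ over the clusters of level $t$.
\end{proof}

\subsection{Main result}
Let $F$ be a cluster. For $E\in\www_F$ and $\s\in\vvv_F$ set
\begin{equation}\label{weights}
\omega_E(0)=\sum_{\m\in\operatorname{argmin}_E\phi}(\det\Hess\phi(\m))^{-1/2},
\qquad
\gamma_\s(0)=\frac{\ell_1(\s)}{\pi\,|\det\Hess\phi(\s)|^{1/2}},
\end{equation}
where $-\ell_1(\s)$ is the negative eigenvalue of $\Hess\phi(\s)$. These will be
the leading terms of classical functions $\omega_E(h)$ and $\gamma_\s(h)$.
Define a symmetric matrix $K_F(h)$ on $\R^{\www_F}$, for the moment at $h=0$, by
\begin{equation}\label{defK}
\<K_F(h)b,b\>=\sum_{\s\in\vvv_F}\gamma_\s(h)
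\bigg(\frac{b_{E_+(\s)}}{\omega_{E_+(\s)}(h)^{1/2}}
-\frac{b_{E_-(\s)}}{\omega_{E_-(\s)}(h)^{1/2}}\bigg)^2 .
\end{equation}
This matrix is non-negative. As the graph is connected, its kernel is spanned by
$(\omega_E(h)^{1/2})_E$. This vector has no zero entry, so \emph{every proper
principal submatrix of $K_F(h)$ is positive definite}.

In each cluster $F$, choose one of the deepest wells and call it the
\emph{root}. The other wells are divided into \emph{classes} $\alpha$, and each
class gets a positive definite matrix $Z^\alpha$.
\begin{itemize}
\item[-] \emph{Type I: the root is the only deepest well.} The classes are the
components of the graph with the root removed, and $Z^\alpha$ is the principal
submatrix of $K_F(0)$ indexed by $\alpha$.
\item[-] \emph{Type II: there are $r\ge2$ deepest wells.} All the wells other
than the root form one class $\alpha$, and $Z^\alpha=T^*K_F(0)T$ with
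$T=\Id\oplus\,U$. Here $\Id$ acts on the coordinates of the shallower wells, and
$U:\R^{r-1}\to\R^r$ is any isometry onto the orthogonal complement of
$(\omega_E(0)^{1/2})_{E\text{ deepest}}$.
\end{itemize}
Let $S^\alpha_1<\dots<S^\alpha_{p(\alpha)}$ be the depths that occur in
$\alpha$. We cut $Z^\alpha$ into blocks according to depth, in this order.

Finally, consider a symmetric block matrix
$Z=\left(\begin{smallmatrix}J&B^*\\B&N\end{smallmatrix}\right)$ with first
diagonal block $J$. Its \emph{pivots} are $J$, followed by the pivots of
$N-BJ^{-1}B^*$ if there is more than one block. They are well defined when $Z$
without its last block row and column is positive definite, and all but the last
are then positive definite.

\begin{theorem}[{Michel \cite[Theorems 2.8 and 5.8]{Mi}}]\label{th:main}
There are classical symmetric positive definite matrices $M^{\alpha,j}(h)$,
$1\le j\le p(\alpha)$, such that
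\[
\{\lambda_2,\dots,\lambda_{n_0}\}\approx\bigcup_\alpha\Sp(\mathcal M^\alpha),
\qquad
\mathcal M^\alpha=\bigoplus_{j=1}^{p(\alpha)}he^{-2S^\alpha_j/h}M^{\alpha,j}(h).
\]
The leading term $M^{\alpha,j}(0)$ is the $j$-th pivot of $Z^\alpha$, and is
positive definite.
\end{theorem}

By Rellich's theorem \cite[Chapter II]{Ka} applied to the truncated expansions,
each eigenvalue of $M^{\alpha,j}(h)$ is itself classical. The notation of
\cite{Mi} is based on a labelling of the minima, and we translate it in
Appendix~\ref{app:link}.

\subsection{General strategy of the proof}
We conjugate by $e^{-\phi/h}$ and work with real functions in $L^2(\mu)$, where
$d\mu=e^{-2\phi/h}dx$. The operator and its form become
\[
L=-h^2\Delta+2h\nabla\phi\cdot\nabla,\qquad
Q(u)=\<Lu,u\>=h^2\|\nabla u\|^2 .
\]
There are three steps.

First, near each separating saddle point we solve $Lu=0$ \emph{exactly}, by the
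Lax--Milgram theorem in a weighted space. This single lemma gives both the
complete expansions and the exponential accuracy, and it replaces the eikonal
and transport equations.

Second, for each cluster we glue these solutions to constants in the wells, and
keep the functions of mean zero. Such a function is constant on the support of
any function coming from a lower level. The spaces attached to different
clusters are therefore \emph{exactly} orthogonal, and no interaction has to be
estimated. The min-max principle then reduces the problem to the graphs.

Third, one triangular factorization separates the depths within each graph.
Roots, classes and types appear only after this, when the answer is read off.

Several ingredients have a history. The error function profile at a saddle point
is standard \cite{Kr,BEGK}. Networks whose edges are saddle points are used to
compute capacities in \cite{LMT,AJ}. The mean zero condition extends to all
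wells the device applied in \cite{Mi} to minima of type II. The weighted
estimate follows the conjugation method of \cite{CT,Ag}. Lemma~\ref{lem:ritz} is
an inequality of Kato--Temple type. Such an inequality is used for a double well
in \cite{BD}, and similar bounds on $\|Lu\|^2/Q(u)$ are central in
\cite{LM,BLM}. The approximation of the spectrum of a graded matrix by Schur
complements is known in numerical analysis \cite{SZ}. Unlike \cite{BLM}, our
argument relies on selfadjointness.

\section{Construction of quasimodes}

\subsection{The profile at a saddle point}\label{sec:saddle}
Let $\s$ be a separating saddle point of value $\sigma$, and let
$-\ell_1<0<\ell_2,\dots,\ell_d$ be the eigenvalues of $\Hess\phi(\s)$. The Morse
lemma provides coordinates centred at $\s$ in which the metric tensor $G$
satisfies $G(0)=\Id$ and
\[
\phi(x)=\sigma+\tfrac12q(x),\qquad
q(x)=-\ell_1x_1^2+\ell_2x_2^2+\dots+\ell_dx_d^2 .
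\]
We orient them so that $E_\pm(\s)$ lies on the side $\pm x_1>0$. In this
subsection $\nabla$ and $\dv$ are the Euclidean operators in coordinates. Put
$A=(\det G)^{1/2}G^{-1}$. Then $Q$ has density
$h^2e^{-2\phi/h}A\nabla u\cdot\nabla u$, and the equation $Lu=0$ reads
$\dv(e^{-q/h}A\nabla u)=0$. We keep $A$ on a small ball and extend it to a
smooth symmetric matrix field on $\R^d$, constant outside a compact set, with
$\frac12\le A\le2$.

The scaling $x=\sqrt h\,y$ leads to the measure $d\nu=e^{-q(y)}dy$, which does
not depend on $h$. For $w\in C_c^\infty(\R^d)$ and a smooth vector field $Y$,
expanding $\|\nabla w+wY\|_\nu^2\ge0$ and integrating by parts gives
\[
\|\nabla w\|_\nu^2\ge\int(\dv Y-Y\cdot\nabla q-|Y|^2)\,w^2\,d\nu .
\]
For $Y=(\ell_1y_1,-t\ell_2y_2,\dots,-t\ell_dy_d)$, the factor in parentheses is
\[
\ell_1-t\sum_{j\ge2}\ell_j+\ell_1^2y_1^2+(2t-t^2)\sum_{j\ge2}\ell_j^2y_j^2 .
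\]
Taking $t>0$ small, we obtain
\begin{equation}\label{hardy}
\|(1+|y|)w\|_\nu\le C\|\nabla w\|_\nu .
\end{equation}
So the completion $\hhh$ of $C_c^\infty(\R^d)$ for the norm $\|\nabla w\|_\nu$
is a Hilbert space of functions, on which \eqref{hardy} holds.

\begin{lemma}\label{lem:solve}
There are $\beta_0,C>0$, depending only on $q$, with the following property. Let
$\rho=\beta|y|^2$ with $0<\beta\le\beta_0$, let $\tilde A$ be a symmetric matrix
field with $\frac12\le\tilde A\le2$, and let $\xi$ be a vector field with
$e^\rho\xi\in L^2(\nu)$. Then there is $v\in\hhh$ such that
\[
\dv\big(e^{-q}(\tilde A\nabla v+\xi)\big)=0,\qquad
\|e^\rho v\|_\nu+\|e^\rho\nabla v\|_\nu\le C\|e^\rho\xi\|_\nu .
\]
\end{lemma}

\begin{proof}
Write $v=e^{-\rho}w$ and test the equation against $e^\rho w'$, with
$w'\in C_c^\infty$. It becomes
\[
\int\tilde A(\nabla w-w\nabla\rho)\cdot(\nabla w'+w'\nabla\rho)\,d\nu
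=-\int e^\rho\xi\cdot(\nabla w'+w'\nabla\rho)\,d\nu .
\]
By \eqref{hardy}, $\|w\nabla\rho\|_\nu\le C\beta\|\nabla w\|_\nu$. Hence both
sides are continuous on $\hhh$, and for small $\beta_0$ the left side at $w'=w$
is at least $\frac14\|\nabla w\|_\nu^2$. The Lax--Milgram theorem gives a
solution $w\in\hhh$ with $\|\nabla w\|_\nu\le C\|e^\rho\xi\|_\nu$. Since
$e^\rho\nabla v=\nabla w-w\nabla\rho$, \eqref{hardy} shows that $v\in\hhh$ and
gives the estimate.
\end{proof}

Consider the function $k(y)=(\ell_1/\pi)^{1/2}\int_{-\infty}^{y_1}e^{-\ell_1t^2}dt$.
It satisfies
\begin{equation}\label{erf}
\dv(e^{-q}\nabla k)=0,\qquad
|\nabla k|^2e^{-q}=\frac{\ell_1}\pi e^{-\sum_j\ell_jy_j^2},\qquad
|k-\mathbf 1_{y_1>0}|\le e^{-\ell_1y_1^2}.
\end{equation}
For $\eps\in\R$ put $A^\eps(y)=A(\eps y)$. We apply Lemma~\ref{lem:solve} with
$\tilde A=A^\eps$, $\xi=A^\eps\nabla k$ and a small fixed $\beta$. This gives
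$\kappa_\eps=k+v_\eps$, with $v_\eps\in\hhh$, such that
\begin{equation}\label{kappa}
\dv(e^{-q}A^\eps\nabla\kappa_\eps)=0,\qquad
\|e^{\beta|y|^2}v_\eps\|_\nu+\|e^{\beta|y|^2}\nabla\kappa_\eps\|_\nu\le C ,
\end{equation}
uniformly in $\eps$. By interior elliptic regularity $\kappa_\eps$ is smooth. We
define
\[
\eee(\eps)=\<A^\eps\nabla\kappa_\eps,\nabla\kappa_\eps\>_\nu,\qquad
\gamma_\s(h)=\pi^{-d/2}\,\eee(\sqrt h).
\]

\begin{proposition}\label{prop:gamma}
The function $\gamma_\s(h)$ is classical, with leading term given by
\eqref{weights}.
\end{proposition}

\begin{proof}
By density, a field $\xi\in L^2(\nu)$ with $\dv(e^{-q}\xi)=0$ is orthogonal to
$\nabla\hhh$. Thus $\eee(\eps)$ is the minimum of
$\<A^\eps\nabla\kappa,\nabla\kappa\>_\nu$ over $\kappa\in k+\hhh$. The map
$\kappa(y)\mapsto1-\kappa(-y)$ preserves $k+\hhh$, so $\eee$ is even.

Taylor's formula gives
$A^\eps(y)=\sum_{i\le N}\eps^iA_i(y)+\ooo(|\eps y|^{N+1})$ on $\R^d$ for every
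$N$, where the $A_i$ are polynomial and $A_0=\Id$. Put $f_0=k$. Using
Lemma~\ref{lem:solve} with $\tilde A=\Id$, choose successively
$f_1,f_2,\ldots\in\hhh$ such that
\[
\xi_n:=\nabla f_n+\sum_{i=1}^nA_i\nabla f_{n-i}
\quad\text{satisfies}\quad\dv(e^{-q}\xi_n)=0 .
\]
This is possible, with $e^{\beta_n|y|^2}\nabla f_n\in L^2(\nu)$ for some
$\beta_n>0$, because a polynomial factor is absorbed by decreasing $\beta$. The
function $f=\sum_{n\le N}\eps^nf_n$ belongs to $k+\hhh$, and
$A^\eps\nabla f=\sum_{n\le N}\eps^n\xi_n+\ooo(|\eps|^{N+1})$ in $L^2(\nu)$.
Since $f-\kappa_\eps$ and $\kappa_\eps-k$ belong to $\hhh$, we get
\[
\eee(\eps)=\<A^\eps\nabla f,\nabla\kappa_\eps\>_\nu
=\sum_{n\le N}\eps^n\<\xi_n,\nabla k\>_\nu+\ooo(|\eps|^{N+1}).
\]
The odd terms vanish because $\eee$ is even. By \eqref{erf}, the first term is
$\|\nabla k\|_\nu^2=\pi^{d/2-1}\ell_1(\ell_1\cdots\ell_d)^{-1/2}$.
\end{proof}

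\subsection{The quasimodes of a cluster}
Fix $\delta>0$ such that distinct critical values of $\phi$ differ by more than
$2\delta$. For each cluster $F$, of level $\sigma$, choose a connected open set
$N_F$ with
\[
N_F\subset\{\phi<\sigma+\delta\},\qquad N_F\cap\{\phi\le\sigma\}=F ,
\]
these sets being disjoint for clusters of the same level.

Now fix $F$. Around the points $\s\in\vvv_F$ take disjoint closed coordinate
balls $B_\s\subset N_F\cap\{\phi>\sigma-\delta\}$ on which $A$ has not been
modified. Let $B'_\s$ be the open ball of half the radius, and let
$B'=\bigcup_\s B'_\s$. Choose a smooth function $\zeta_\s$, supported in the
interior of $B_\s$ and equal to $1$ on $B'_\s$. The compact sets
$\overline E\setminus B'$, $E\in\www_F$, are disjoint. So there are
$\chi_E\in C_c^\infty(N_F)$ with disjoint supports such that $\chi_E=1$ near
$\overline E\setminus B'$. None of these choices depends on $h$.

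For $a\in\R^{\www_F}$ write $\partial_\s a=a_{E_+(\s)}-a_{E_-(\s)}$ and define
\[
g=\sum_Ea_E\chi_E,\qquad
p_\s(x)=a_{E_-(\s)}+(\partial_\s a)\,\kappa_{\sqrt h}(x/\sqrt h),\qquad
u_a=g+\sum_\s\zeta_\s\,(p_\s-g).
\]
Here $p_\s$ is defined on $B_\s$ from the profile at $\s$, and $Lp_\s=0$ by
\eqref{kappa}. The map $a\mapsto u_a\in C_c^\infty(N_F)$ is linear. We also set
\[
Q_F(a)=h(\pi h)^{d/2}e^{-2\sigma/h}\sum_{\s\in\vvv_F}\gamma_\s(h)(\partial_\s a)^2 .
\]

\begin{proposition}\label{prop:qm}
The following hold uniformly for $|a|\le1$.
\begin{itemize}
\item[i)] On $\{\phi<\sigma-\delta\}$, the function $u_a$ equals $a_E$ in each
well $E$ of $F$ and vanishes elsewhere. Moreover
$\int_{\{\phi\ge\sigma-\delta\}}u_a^2\,d\mu=\ooo(e^{-2(\sigma-\delta)/h})$.
\item[ii)] $\|Lu_a\|^2=\ooo(e^{-2(\sigma+c)/h})$ and
$Q(u_a)=Q_F(a)+\ooo(e^{-2(\sigma+c)/h})$.
\end{itemize}
\end{proposition}

\begin{proof}
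On $\{\phi<\sigma-\delta\}$ we have $u_a=g$, which gives the first assertion. On
$B_\s$ the measure $d\mu$ is comparable to $h^{d/2}e^{-2\sigma/h}d\nu(y)$. By
\eqref{kappa}, $u_a$ is therefore the sum of a uniformly bounded function
supported in $N_F$ and of terms
$(\partial_\s a)\zeta_\s v_{\sqrt h}(x/\sqrt h)$ of norm $\ooo(e^{-\sigma/h})$.
This proves i).

Call a function \emph{negligible} on a set if its $L^2(\mu)$ norm on that set is
$\ooo(e^{-(\sigma+c)/h})$. The sets
$\operatorname{supp}\nabla\chi_E\setminus B'$ are compact and contained in
$N_F\setminus F\subset\{\phi>\sigma\}$. Hence $\nabla g$ and $Lg$ are negligible
outside $B'$.

On the shell $D=B_\s\setminus B'_\s$ we have $|y|^2\ge c/h$. So $\nabla p_\s$
and $v_{\sqrt h}(x/\sqrt h)$ are negligible on $D$, by \eqref{kappa}. To see
that $p_\s-g$ is negligible on $D$ as well, it remains to consider the bounded
function
\[
a_{E_-(\s)}+(\partial_\s a)\,k(x/\sqrt h)-g(x).
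\]
On a fixed neighbourhood of $D\cap F$ in $D$, we have $g=a_{E_\pm(\s)}$ for
$\pm x_1>0$. There this function is $\ooo(e^{-\ell_1x_1^2/h})$ by \eqref{erf},
while $\phi+\ell_1x_1^2=\sigma+\frac12\sum_j\ell_jx_j^2\ge\sigma+c$. On the rest
of $D$ we have $\phi\ge\sigma+c$. So the function is negligible on both parts.

It follows that $\nabla u_a$ and
\[
Lu_a=Lg+\sum_\s\Big(-\zeta_\s Lg+(p_\s-g)L\zeta_\s
-2h^2\nabla\zeta_\s\cdot\nabla(p_\s-g)\Big)
\]
are negligible outside $B'$. On $B'_\s$ we have $u_a=p_\s$, so $Lu_a=0$. By
scaling and \eqref{kappa}, the contribution of $B'_\s$ to $Q(u_a)$ is
\[
(\partial_\s a)^2\,h^{1+d/2}e^{-2\sigma/h}\big(\eee(\sqrt h)+\ooo(e^{-c/h})\big).
\]
This proves ii).
\end{proof}

\section{Reduction to the graphs}

For a well $E$ of a cluster of level $\sigma$, define $\omega_E(h)$ by
\begin{equation}\label{mass}
\mu(E)=(\pi h)^{d/2}e^{-2(\sigma-S(E))/h}\,\omega_E(h).
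\end{equation}
By Laplace's method $\omega_E(h)$ is classical, with leading term
\eqref{weights}. So \eqref{defK} now defines a classical matrix $K_F(h)$. Let
$\Omega_F=\diag(e^{-S(E)/h})_{E\in\www_F}$.

\begin{theorem}\label{th:graph}
One has $\displaystyle\{\lambda_2,\dots,\lambda_{n_0}\}\approx
\bigcup_F\Big(\Sp\big(h\,\Omega_FK_F(h)\Omega_F\big)\setminus\{0\}\Big)$.
\end{theorem}

\begin{proof}
We shall use the following consequence of the min-max principle. If a
non-negative form and a scalar product are changed by uniform factors
$\approx1$, then so are the eigenvalues of the form relative to the scalar
product.

\emph{One cluster.} Let $F$ have level $\sigma$. Define numbers $w_E$ by
$\int u_a\,d\mu=\sum_Ew_Ea_E$. Proposition~\ref{prop:qm}~i) and the
Cauchy--Schwarz inequality give
\[
w_E=\mu(E)+\ooo(e^{-2(\sigma-\delta)/h}),\qquad
\|u_a\|^2=\sum_E\mu(E)a_E^2+\ooo(e^{-2(\sigma-\delta)/h}|a|^2).
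\]
Since $S(E)>2\delta$, it follows from \eqref{mass} that
\begin{equation}\label{norms}
w_E\approx\mu(E),\qquad\|u_a\|^2\approx\sum_Ew_Ea_E^2 .
\end{equation}
Consider the spaces
\[
H_F=\Big\{a\in\R^{\www_F}:\ \sum_Ew_Ea_E=0\Big\},\qquad
V_F=\{u_a:\ a\in H_F\},
\]
of dimension $\sharp\www_F-1$. If $a\in H_F$, then $\min a\le0\le\max a$. As the
graph is connected, $\max_E|a_E|\le\sum_\s|\partial_\s a|$, and hence
$Q_F(a)\ge c\,h^{1+d/2}e^{-2\sigma/h}|a|^2$. Proposition~\ref{prop:qm}~ii) now
gives
\begin{equation}\label{residual}
Q(u_a)\approx Q_F(a),\qquad\|Lu_a\|^2\le Ce^{-c/h}Q(u_a)\qquad(a\in H_F).
\end{equation}

The kernel of $Q_F$ consists of the constants, and $H_F$ is its orthogonal
complement for $\sum w_Ea_E^2$. By \eqref{norms} and \eqref{residual}, the
eigenvalues of $Q$ on $V_F$ are therefore $\approx$ the non-zero eigenvalues of
$Q_F$ relative to $\sum w_Ea_E^2$, hence also relative to $\sum\mu(E)a_E^2$. In
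the variables $b_E=\mu(E)^{1/2}a_E$, the last form is $|b|^2$ and
$Q_F(a)=h\<K_F(h)\Omega_Fb,\Omega_Fb\>$. So these are the non-zero eigenvalues
of $h\,\Omega_FK_F(h)\Omega_F$.

\emph{All clusters.} Let $u\in V_F$ and $u'\in V_{F'}$, where $F\ne F'$ have
levels $\sigma\ge\sigma'$. Then $u$ is constant on $N_{F'}$. Indeed, if
$\sigma=\sigma'$ it vanishes there. If $\sigma>\sigma'$, then $N_{F'}$ is a
connected subset of $\{\phi<\sigma-\delta\}$ and Proposition~\ref{prop:qm}~i)
applies. Since $u'$ is supported in $N_{F'}$ and $\int u'\,d\mu=0$, we get
\[
\<u,u'\>=\<Lu,u'\>=\<Lu,Lu'\>=0 .
\]
The same identities hold with $u=1$. Thus the sum
\[
V=\R\cdot1\oplus\bigoplus_FV_F
\]
is orthogonal for all three forms. It has dimension $n_0$ by
Lemma~\ref{lem:count}, and $\|Lu\|^2\le Ce^{-c/h}Q(u)$ on all of $V$ by
\eqref{residual}. By \eqref{gap} and Lemma~\ref{lem:ritz} with
$\Lambda=\epsilon_0h$, the numbers $\lambda_1,\dots,\lambda_{n_0}$ are $\approx$
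the eigenvalues of $Q$ on $V$. These are $0$ and the eigenvalues of $Q$ on the
spaces $V_F$.
\end{proof}

\section{Proof of the main theorem}

Fix a cluster $F$, and let $S_1<\dots<S_p$ be the depths of its wells. Cut
$K(h)=K_F(h)$ into blocks accordingly, and call its pivots $D_1(h),\dots,D_p(h)$.
The proper principal submatrices of $K(h)$ are positive definite, including at
$h=0$, so Lemma~\ref{lem:graded} applies. It shows that the $D_j(h)$ are
classical and that
\begin{equation}\label{pivots}
\Sp\big(h\,\Omega_FK(h)\Omega_F\big)\approx
\bigcup_{j=1}^phe^{-2S_j/h}\Sp(D_j(h)).
\end{equation}
The pivots $D_1,\dots,D_{p-1}$ are positive definite. In the factorization
$K=RDR^*$ of that lemma, $\ker D=R^*\ker K$, and $R^*$ does not change the last
block of a vector. So $D_p(h)$ is non-negative, and its kernel is spanned by
\[
\theta(h)=(\omega_E(h)^{1/2})_{E\text{ deepest}} .
\]
All this holds at $h=0$ too. In view of Theorem~\ref{th:graph}, it only remains
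to remove the zero eigenvalue from \eqref{pivots}.

Suppose that there is only one deepest well. Then $D_p$ is the $1\times1$ zero
matrix, and $D_1,\dots,D_{p-1}$ are the pivots of $K(h)$ with the row and column
of the root deleted. No edge joins two different classes, so this matrix is the
direct sum of its principal submatrices $Z^\alpha(h)$ indexed by the classes.
Pivots are computed separately in each summand. We take for $M^{\alpha,j}(h)$
the pivots of $Z^\alpha(h)$.

Suppose now that there are several deepest wells. The Gram--Schmidt process,
applied to $\theta(h)$ followed by the columns of $U$, gives a classical
isometry $U(h)$ onto $\theta(h)^\perp$ with $U(0)=U$. We take
\[
M^{\alpha,j}=D_j\quad(j<p),\qquad M^{\alpha,p}=U(h)^*D_p\,U(h).
\]
The last matrix is positive definite, and its eigenvalues are the non-zero
eigenvalues of $D_p$. The matrix $T(h)=\Id\oplus\,U(h)$ acts only on the last
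block, so the $M^{\alpha,j}$ are the pivots of $Z^\alpha(h)=T(h)^*K(h)T(h)$.

In both cases $Z^\alpha(0)=Z^\alpha$. Hence the $M^{\alpha,j}(h)$ are classical
and positive definite, and their leading terms are the pivots of $Z^\alpha$.
This proves Theorem~\ref{th:main}.\qed

\appendix
\section{Two consequences of the min-max principle}

\begin{lemma}\label{lem:ritz}
Let $P\ge0$ be selfadjoint, and suppose that its spectrum in $[0,\Lambda]$,
$\Lambda>0$, consists of $n$ eigenvalues $\lambda_1\le\dots\le\lambda_n$. Let
$V$ be an $n$-dimensional subspace of its domain on which
$\|Pu\|^2\le\eta\Lambda\<Pu,u\>$, with $\eta<1$. Then the eigenvalues
$\tau_1\le\dots\le\tau_n$ of the form $\<Pu,u\>$ on $V$ satisfy
$(1-\eta)\tau_j\le\lambda_j\le\tau_j$.
\end{lemma}

\begin{proof}
The upper bound is the min-max principle. Let $\Pi$ be the spectral projector on
$[0,\Lambda]$. For $u\in V$ and $u'=u-\Pi u$, we have
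$\Lambda\<Pu',u'\>\le\|Pu'\|^2\le\|Pu\|^2$. Therefore
\[
\<P\Pi u,\Pi u\>\ge(1-\eta)\<Pu,u\>,\qquad\|\Pi u\|\le\|u\| .
\]
If $\Pi u=0$, this gives $u\in\ker P\subset\Ran\Pi$, so $u=0$. Thus
$\Pi:V\to\Ran\Pi$ is a bijection which multiplies Rayleigh quotients by at least
$1-\eta$. The min-max principle gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:graded}
Let $K(h)$ be a classical symmetric non-negative matrix with $p\times p$ blocks.
Suppose that $K(0)$ without its last block row and column is positive definite.
Let $\Omega=\diag(e^{-S_j/h}\Id)_{j\le p}$, where $S_1<\dots<S_p$. Then the
pivots $D_j(h)$ of $K(h)$ are classical, their leading terms are the pivots of
$K(0)$, and
\[
\Sp(\Omega K\Omega)\approx\bigcup_{j=1}^pe^{-2S_j/h}\Sp(D_j).
\]
\end{lemma}

\begin{proof}
Block Gaussian elimination gives $K=RDR^*$, where $D=\diag(D_j)$ and $R$ is
block lower triangular with identity blocks on the diagonal. Only
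$D_1,\dots,D_{p-1}$ are inverted in the process, and they are invertible at
$h=0$. So $R$ and $D$ are classical, and their leading terms are the factors of
$K(0)$. Now
\[
\Omega K\Omega=\tilde R\,(\Omega D\Omega)\,\tilde R^*,\qquad
\tilde R=\Omega R\Omega^{-1}.
\]
For $i>j$ the block $(i,j)$ of $\tilde R$ is $e^{-(S_i-S_j)/h}R_{ij}$, so
$\tilde R=\Id+\ooo(e^{-c/h})$. Hence $|\tilde R^*b|\approx|b|$ uniformly in $b$,
and the min-max principle gives
$\Sp(\Omega K\Omega)\approx\Sp(\Omega D\Omega)$.
\end{proof}

\section{Link with the labelling of minima}\label{app:link}

We check that Theorem~\ref{th:main} is the statement of \cite{Mi}. Nothing here
is used in the proof.

In \cite{Mi}, one global minimum is labelled first. It forms a class by itself,
which accounts for $\lambda_1=0$. The values $\sigma$ of the separating saddle
points are then visited in decreasing order. In each component $E$ of
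$\{\phi<\sigma\}$ that has no labelled point, one labels a minimizer $\m$ of
$\phi|_E$ and sets $E(\m)=E$, $S(\m)=S(E)$. After this step, every component of
$\{\phi<\sigma\}$ contains exactly one labelled point, which minimizes $\phi$ on
it.

By the proof of Lemma~\ref{lem:count}, components merge only at separating
values. So, when the value $\sigma$ is reached, every component of
$\{\phi\le\sigma\}$ already contains exactly one labelled point, again a
minimizer. The new sets $E(\m)$ are thus the wells of the clusters of level
$\sigma$, with one deepest well omitted in each cluster. We take this well as
the root. It is the set $\widehat E(\m)$ of \cite{Mi}, and its labelled point is
$\hat\m(\m)$.

A minimum $\m$ is of type II in \cite{Mi} when $E(\m)$ is as deep as the root.
Two minima are equivalent in \cite[Definition 2.5]{Mi} when their wells are
joined by a path in the graph, the root being allowed on the path only if the
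cluster has a minimum of type II. This gives exactly our classes.

The number $h_\phi(\m)$ of \cite{Mi} is $\omega_E(0)^{-1/2}$ for the
corresponding well $E$. Hence the matrix $\Upsilon^{\alpha,*}\Upsilon^\alpha$ of
\cite[Section 5.4]{Mi} is the principal submatrix of $K_F(0)$ indexed by
$\alpha$ in type I, and is $K_F(0)$ in type II. The matrix denoted there by
$\mathcal T^{\alpha,0}$ is $\Id$ in type I and $T$ in type II. Finally, the map
$\mathcal J\mathcal R^{j-1}$ removes the exponential factors and takes the
$j$-th pivot, starting from the smallest depth. This is why we have numbered the
depths in increasing order.

\end{document}
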